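# Closed geodesics on leaf spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Lyusternik–Fet theorem for the leaf space of any singular Riemannian foliation with compact leaves on a closed manifold with finite fundamental group. In particular, it holds for the orbit space of any isometric action of a compact Lie group on such a manifold. This was known when the quotient is an orbifold.

Guruprasad and Haefliger treated orbifolds by comparing the free loops with the loops of length zero, with the help of a classifying space. We carry out this comparison for quotients which have no orbifold charts, and for foliations which do not come from a group action, even locally.

## 1. Summary of the results

Let $M$ be a closed connected Riemannian manifold and $\mathcal F$ a singular Riemannian foliation of $M$ with compact leaves (see 2.1.1). Examples are the orbits of a compact connected group of isometries, the fibres of a Riemannian submersion with connected fibres, and isoparametric families. We write $q:M\to X$ for the projection to the leaf space.

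A geodesic of $M$ is *horizontal* if it is orthogonal to the leaves. A *closed geodesic of length $l>0$ on $X$* is the projection of a unit speed horizontal geodesic $c:\mathbb R\to M$ such that
$$q(c(t+l))=q(c(t))\quad\text{for all } t.$$
So $c$ must come back to its initial leaf, and its projection must then continue in the initial direction. If $X$ is an orbifold, this is the usual notion.

Does $X$ have a closed geodesic? When the leaves are points, the answer is the theorem of Lyusternik and Fet. Guruprasad and Haefliger [10] proved existence on a compact orbifold if it is not developable, or if its fundamental group is finite or contains an element of infinite order. Further orbifolds were treated by Dragomir [6] and Lange–Zwickler [13].

The question for leaf spaces was taken up by Alexandrino and Javaloyes [1]. Using [10], they answered it for simply connected complete $M$ under the assumption that $X$ is a compact orbifold. This assumption is strong: by Lytchak–Thorbergsson [14], it means that all the infinitesimal foliations are polar. Geodesics on more general quotients are studied by del Hoyo and de Melo [4]. The existence theorem of Papasoglu–Swenson [18] for singular spaces needs shortest paths to be locally unique, which fails in general for leaf spaces. To our knowledge the question was open even for orbit spaces.

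We remove the assumption on $X$. The following is proved in 5.2.

**Theorem A.** *Assume that $\mathcal F$ has more than one leaf. Then $X$ has a closed geodesic if one of the following holds:*

1) *the fundamental group of $M$ is finite;*

2) *some loop in $M$ is not freely homotopic to a loop in a leaf.*

**Corollary.** *Let a compact Lie group $G$ act on $M$ by isometries, not transitively. Assume that the fundamental group of $EG\times_GM$ is finite, as it is when $\pi_1(M)$ is finite, or contains an element of infinite order. Then there are a non-constant geodesic $c$ orthogonal to the orbits and an element $g\in G$ such that $c(t+1)=g\,c(t)$ for all $t$.*

We do not treat all infinite fundamental groups. That would include the case of orbifolds left open in [10] (see 5.2.3).

The plan of the proof comes from [10]. One cannot use the topology of $X$, which may be contractible. One keeps instead the loops of length zero together with their hidden twisting, applies the minimax method relative to them, and reads the topology from a classifying space. In our situation the loops of length zero are the loops contained in the leaves. There is no orbifold of loops on which to run a gradient flow, and we use a shortening process instead (see 3.3.2).

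**Theorem B.** *Assume that $X$ has no closed geodesic, and let $\delta>0$. Then every compact family of loops in $M$ is freely homotopic to a family in which each loop stays within distance $\delta$ of the leaf through its base point.*

The classifying space of an orbifold replaces each point by the classifying space of its isotropy group. We replace each leaf by one of its Postnikov sections. The resulting space leads to the following restriction (see 4.2.1).

**Theorem C.** *Assume that $M$ is simply connected and that $\mathcal F$ has more than one leaf. For every leaf $L$ there is an odd $k\ge3$ such that $\pi_k(L)\otimes\mathbb Q\to\pi_k(M)\otimes\mathbb Q$ is not surjective.*

The proof studies the homotopy fibre of $L\to M$. In codimension one this fibre was computed by Grove and Halperin [9].

Section 2 contains the definitions, the results which we quote, and a criterion for a geodesic loop to close up. Theorem B is proved in section 3 and Theorem C in section 4; these two sections are independent. In section 5 we use Theorem C to build a family of loops which cannot be deformed as in Theorem B.

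## 2. Basic definitions

### 2.1 Singular Riemannian foliations

**2.1.1. Definition.** A singular Riemannian foliation is a partition of $M$ into connected submanifolds, the leaves, with two properties:

i) every vector tangent to a leaf extends to a smooth vector field on $M$ which is everywhere tangent to the leaves;

ii) a geodesic orthogonal to one leaf is orthogonal to every leaf it meets.

In this paper all leaves are compact. They are then equidistant: $d(x,L')=d(L,L')$ for all $x\in L$. This makes $X$ a compact metric space.

A smooth distribution of variable rank is spanned pointwise by finitely many vector fields [5]. We fix smooth vector fields $Y_1,\dots,Y_m$ whose values at each point span the tangent space of the leaf.

**2.1.2. Tubes.** For each leaf $L$ there is $\rho(L)>0$ with the following properties.

a) For $0<r\le\rho(L)$, the normal exponential map is a diffeomorphism from the normal vectors of length $<r$ onto the set of points at distance $<r$ from $L$. This set is called a *tube* with core $L$. It is a union of leaves, and it deformation retracts onto $L$.

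b) For $x\in L$, the round unit sphere of the normal space $\nu_xL$ carries a singular Riemannian foliation $\mathcal F_x$ with compact leaves. If $L'\ne L$ is a leaf in the tube, the projection $L'\to L$ is a fibre bundle whose fibre over $x$ is homeomorphic to a finite union of leaves of $\mathcal F_x$.

c) Let $v,w$ be unit vectors normal to $L$. If $\exp(rv)$ and $\exp(rw)$ lie on the same leaf for one $r\in(0,\rho(L))$, then $\exp(tv)$ and $\exp(tw)$ lie on the same leaf for every $t\in\mathbb R$.

Property b) is part of the slice theorem [17], [15]. Property c) combines Molino's homothety lemma [17] with equifocality [14], [2]; see also [11].

**2.1.3. Homotopy groups of the leaves.** If $M$ is simply connected, every leaf is finitely covered by a nilpotent space (Khalili Samani–Radeschi [12]). As the leaf is compact, its fundamental group is then finitely generated and virtually nilpotent, and its higher homotopy groups are finitely generated.

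### 2.2 Geodesics on leaf spaces

**2.2.1. Equivalent directions.** For horizontal unit vectors we write $v\sim w$ if $q(\exp tv)=q(\exp tw)$ for all $t\in\mathbb R$. This is a closed equivalence relation, and $v\sim w$ implies $-v\sim-w$. A unit speed horizontal geodesic $c$ projects to a closed geodesic of length $l$ if and only if $\dot c(l)\sim\dot c(0)$.

**2.2.2. The homogeneous case.** Let a compact group $G$ act by isometries. The normal exponential map of an orbit is equivariant, and injective near the zero section. Hence two horizontal geodesics have the same projection to $M/G$ if and only if an element of $G$ maps one to the other.

For example, let the circle act on $S^4$ by the suspension of the Hopf action, and choose any invariant metric. At the two fixed points the tangent cone of $X$ is the cone over a $2$-sphere of curvature $4$, so $X$ is not a Riemannian orbifold. A geodesic of $X$ which reaches one of these points goes back along itself. Arbitrarily short geodesics can therefore fail to minimize length.

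For this reason the next lemma compares a corner with all the geodesics of the same length, minimizing or not.

**2.2.3. Lemma.** *Let $v,w$ be unit vectors normal to a leaf $L$. Assume that, for a sequence of positive numbers $r_i\to0$, there is a horizontal geodesic of length $2r_i$ from the leaf of $\exp(-r_iv)$ to the leaf of $\exp(r_iw)$. Then $v\sim w$.*

*Proof.* For large $i$, both ends of the $i$-th geodesic are at distance $r_i$ from $L$. They can be written $\exp(-r_iv_i)$ and $\exp(r_iw_i)$, with $v_i,w_i$ unit normal vectors of $L$. By 2.1.2 c), $v_i\sim v$ and $w_i\sim w$.

After passing to a subsequence, $v_i$, $w_i$ and the initial unit velocity of the geodesic converge to vectors $v'$, $w'$ and $n$ at one point $p\in L$. The vector $n$ is orthogonal to all the $Y_a$, hence normal to $L$.

Choose an orthonormal trivialization of the normal bundle near $p$, and let $y$ be the corresponding normal Fermi coordinate, with values in $\nu_pL$. Its differential at $p$ is the orthogonal projection. Divide the difference of the values of $y$ at the two ends by $r_i$. The result tends to $w'+v'$ by the definition of $y$, and to $2n$ by Taylor's formula. The three vectors have length one, so $v'=w'$. Thus $v\sim v'=w'\sim w$. $\square$

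### 2.3 Rational homotopy

Homology and cohomology have rational coefficients. For $k\ge2$ we put $\pi^{\mathbb Q}_k=\pi_k\otimes\mathbb Q$. For a connected space $S$, we write $S\to P_dS$ for the $d$-th Postnikov section. Its homotopy fibre $S\langle d\rangle$ is the $d$-connected cover of $S$.

**2.3.1. Rational category.** We use two theorems of Félix and Halperin about simply connected spaces [8, §28].

a) If $S\to S'$ is injective on $\pi_*^{\mathbb Q}$, then $\operatorname{cat}_0S\le\operatorname{cat}_0S'$. In particular, for a connected manifold $L$ and $d\ge1$, we have $\operatorname{cat}_0L\langle d\rangle\le\dim L$. So every class of positive degree in $H^*(L\langle d\rangle)$ is nilpotent.

b) A space of finite rational category has rational Gottlieb groups of finite total dimension, concentrated in odd degrees. If this space is the fibre of a fibration, the same therefore holds for the image of the connecting homomorphism on $\pi_*^{\mathbb Q}$.

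**2.3.2. Loop homology.** If $S$ is simply connected, $H_*(\Omega S)$ is, as a Hopf algebra, the enveloping algebra of the graded Lie algebra $\pi_*(\Omega S)\otimes\mathbb Q$ (Milnor–Moore, see [8, §21]).

## 3. The free loops of a foliated manifold

A *family* of paths or loops is a continuous family parametrized by a compact space $Z$. It is *tame* if its members have a common Lipschitz constant. Approximation by broken geodesics shows that every family of loops is homotopic to a tame one. Paths are composed from left to right, and $\ell$ denotes the length.

### 3.1 Lengths which neglect the leaves

**3.1.1. The lengths $\ell_k$.** For an integer $k\ge1$ and $v\in T_xM$, put
$$|v|_k=\min_{\xi\in\mathbb R^m}\Big(\big|v-\textstyle\sum_a\xi_aY_a(x)\big|+|\xi|/k\Big).$$
The minimum is attained with $|\xi|\le k|v|$, so this is a continuous function on $TM$. It is non-increasing in $k$ and at most $|v|$. If $n$ is horizontal, then
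$$\langle n,v\rangle\le|n|\,|v|_k.\tag{1}$$
For a Lipschitz path $\gamma$ we put $\ell_k(\gamma)=\int|\dot\gamma|_k$.

**3.1.2. Vertical families.** A family of piecewise $C^1$ paths $\sigma_z$ is *vertical* if $\dot\sigma_z=\sum_a\xi_aY_a(\sigma_z)$, with piecewise continuous coefficients bounded independently of $z$. Such a family is tame, each $\sigma_z$ lies in a leaf, and $\sup_z\ell_k(\sigma_z)\to0$ as $k\to\infty$.

### 3.2 Shortening

**3.2.1. Polygons.** We use the finite dimensional model of [16, §16]. Fix $R>1$, and an integer $N$ such that $R/\sqrt N$ is smaller than the injectivity radius of $M$. Let $P$ be the compact set of those $\beta=(x_0,\dots,x_N)\in M^{N+1}$ for which
$$E(\beta)=N\sum_{i=1}^Nd(x_{i-1},x_i)^2\le R^2.$$
We identify $\beta$ with the broken geodesic on $[0,1]$ with vertices $\beta(i/N)=x_i$. The function $E$ is smooth near $P$. With $e=\sqrt E$ we have $\ell(\beta)\le e(\beta)$.

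Let $\nabla_iE$ be the gradient with respect to $x_i$. Then $\nabla_0E=-2\dot\beta(0)$ and $\nabla_NE=2\dot\beta(1)$. Define a smooth vector field $W$ near $P$ by
$$W_0=-\sum_a\langle\nabla_0E,Y_a\rangle Y_a,\qquad W_i=-\nabla_iE\quad(0<i<N),\qquad W_N=0.$$
We have $dE(W)=-D$, where
$$D=\sum_a\langle\nabla_0E,Y_a\rangle^2+\sum_{0<i<N}|\nabla_iE|^2.$$
The zeros of $D$ are the geodesics, possibly constant, which are orthogonal to the leaf of $x_0$. By 2.1.1 ii) they are horizontal.

The flow of $W$ preserves $P$ in positive time. It fixes $x_N$ and moves $x_0$ inside its leaf. Let $\phi:P\to P$ be its time one map. Then
$$\ell(\phi\beta)\le e(\beta),\tag{2}$$
and equality implies that $\beta$ is a horizontal geodesic and $\phi\beta=\beta$.

The next lemma gathers all the motion along the leaves at the beginning of a path. We drag the end of a polygon along the path while the polygon relaxes very quickly.

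**3.2.2. Lemma.** *Let $\gamma_z:[0,1]\to M$ be a tame family with $\ell_k(\gamma_z)\le R-1$ for all $z$, and let $0<\epsilon<1$. There are a continuous family $\beta_z\in P$ and a vertical family $\sigma_z$ such that*

i) *$e(\beta_z)\le\ell_k(\gamma_z)+\epsilon$ for every $z$;*

ii) *the family $\gamma_z$ is homotopic, with fixed end points, to the family $\sigma_z\cdot\phi(\beta_z)$.*

*Proof.* Let $K$ be a common Lipschitz constant and $\eta=\epsilon/2$. We claim that, for $\lambda$ large enough,
$$\frac{2\langle\dot\beta(1),v\rangle-\lambda D(\beta)}{2\sqrt{E(\beta)+\eta^2}}<|v|_k+\eta\tag{3}$$
for all $\beta\in P$ and all $v\in T_{x_N}M$ with $|v|\le K$. If $D(\beta)=0$, then $\dot\beta(1)$ is horizontal of length $e(\beta)$, and (3) follows from (1). So the compact set of pairs for which (3) fails with $\lambda=0$ does not meet $\{D=0\}$. On this set $D$ has a positive lower bound, and the claim follows.

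Define $\beta^t_z=(x_0(t),\dots,x_{N-1}(t),\gamma_z(t))$ by the differential equation
$$\dot x_i=\lambda W_i(\beta_z^t),\qquad x_i(0)=\gamma_z(0)\qquad(0\le i<N).$$
As long as $\beta_z^t\in P$, the function $\sqrt{E(\beta_z^t)+\eta^2}$ is Lipschitz in $t$. Almost everywhere its derivative is the left side of (3), with $v=\dot\gamma_z(t)$. Its initial value is $\eta$. Hence
$$e(\beta_z^t)\le\ell_k(\gamma_z)+2\eta<R.$$
The solution therefore exists on $[0,1]$, and it depends continuously on $z$.

The paths $x_0|_{[0,t]}\cdot\beta_z^t\cdot\gamma_z|_{[t,1]}$ give a homotopy with fixed end points from $\gamma_z$ to $x_0\cdot\beta_z^1$. Put $\beta_z=\beta_z^1$, and continue the homotopy by the flow of $W$ for time one. Let $\sigma_z$ be the path traced by the initial vertex during both stages. The formula for $W_0$ shows that these paths form a vertical family. $\square$

### 3.3 The minimax value

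**3.3.1. Definition.** The *width* of a family of loops $f$ is
$$w(f)=\inf_{f'}\ \inf_k\ \sup_z\ \ell_k(f'_z),$$
where $f'$ runs over the tame families freely homotopic to $f$. It is finite.

**3.3.2. Theorem.** *If $w(f)>0$, then $X$ has a closed geodesic of length $w(f)$. If $w(f)=0$, then for every $\delta>0$ the family $f$ is freely homotopic to one in which each loop stays within distance $\delta$ of the leaf through its base point.*

*Proof.* Write $w=w(f)$ and take $R=w+4$. If $w=0$, apply 3.2.2 with small $\epsilon$ to a family whose lengths $\ell_k$ are small. Each loop becomes a path in the leaf of its base point, followed by a polygon of length $<\delta$.

Assume $w>0$ and fix an integer $j\ge2$. We first shorten each loop as a whole, and then on $j$ nested arcs around its base point.

*The whole loop.* Choose a tame family homotopic to $f$, and $k$, such that all the lengths $\ell_k$ are at most $w+1/j$. By 3.2.2, $f$ is homotopic to a family $\sigma\cdot b$, where $\sigma$ is vertical and
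$$b=\phi(\beta),\qquad e(\beta)\le w+2/j.$$
We omit the parameter $z$ from the notation. The path $\sigma$ goes from $b(1)$ to $b(0)$.

*The arcs.* Put $t_i=1/(i+2)$ for $1\le i\le j$, and $t_{j+1}=0$. Put $\sigma^{j+1}=\sigma$, and let $b^{j+1}$ be the constant path at $b(0)$. For $i=j,j-1,\dots,1$, consider the tame family
$$\gamma^i=b|_{[1-t_i,\,1-t_{i+1}]}\cdot\sigma^{i+1}\cdot b^{i+1}\cdot b|_{[t_{i+1},\,t_i]}$$
of paths from $b(1-t_i)$ to $b(t_i)$. Choose $k$ so large that $\ell_k(\sigma^{i+1})\le1/(2j^2)$ for all $z$, and apply 3.2.2 with $\epsilon=1/(2j^2)$. This replaces $\gamma^i$ by $\sigma^i\cdot b^i$, with $\sigma^i$ vertical and $b^i=\phi(\beta^i)$.

Define continuous functions of $z$ by
$$A_i=\ell(b^i)+\ell(b|_{[t_i,1-t_i]}),\qquad A_i'=e(\beta^i)+\ell(b|_{[t_i,1-t_i]}).$$
By (2) and 3.2.2 i),
$$A_i\le A_i'\le A_{i+1}+1/j^2\quad(1\le i\le j),\qquad A_{j+1}=\ell(b)\le e(\beta)\le w+2/j.\tag{4}$$
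These inequalities also show, step by step, that $\ell_k(\gamma^i)\le R-1$, as the lemma requires.

The tame family $\sigma^1\cdot b^1\cdot b|_{[t_1,1-t_1]}$ is freely homotopic to $f$. Since $\sigma^1$ is vertical, the definition of $w$ gives a parameter $z_j$ with $A_1(z_j)\ge w$. At this parameter, all the numbers $A_i$, $A_i'$ and $e(\beta)$ are within $3/j$ of $w$, by (4).

*The limit.* Let $j\to\infty$. Along a diagonal subsequence, the polygon $\beta$ and each of the polygons $\beta^i$, taken at $z_j$, converge in $P$. We keep the same letters for the limits.

We have $\ell(\phi\beta)=e(\beta)=w$. So $b=\beta$ is a horizontal geodesic of speed $w$, and its ends lie on one leaf $L$. For every $i$ it follows that
$$\ell(\phi\beta^i)=e(\beta^i)=w-w(1-2t_i)=2wt_i.$$
So $\beta^i$ is a horizontal geodesic of length $2wt_i$ from the leaf of $b(1-t_i)$ to $b(t_i)$. Lemma 2.2.3, with $r_i=wt_i$, gives $\dot b(1)/w\sim\dot b(0)/w$. Thus $b$ projects to a closed geodesic of length $w$. $\square$

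This proves Theorem B.

## 4. A classifying space for the foliation

In this section $M$ is simply connected.

### 4.1 Construction

**4.1.1. The space $B$.** Cover $M$ by finitely many tubes $U_1,\dots,U_s$. Let $\mathcal U$ be the set of all tubes contained in one of them, ordered by inclusion. Every finite intersection of members of $\mathcal U$ is a union of members of $\mathcal U$. For such a cover the map $\operatorname{hocolim}_{\mathcal U}U\to M$ is a weak equivalence [7, §4], and we identify the two spaces.

For $d\ge2$, using the functorial Postnikov sections of the singular complexes, put
$$B=\operatorname{hocolim}_{U\in\mathcal U}P_dU.$$
Homotopy colimits preserve the connectivity of maps. So the natural map $M\to B$ induces isomorphisms on $\pi_k$ for $k\le d$. In particular $B$ is simply connected.

The tubes contained in $U_i$ give a subcomplex $B_i$ of $B$. Since $U_i$ is the largest of them, $B_i\simeq P_dU_i$. Every finite chain in $\mathcal U$ lies in some $U_i$, so
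$$B=B_1\cup\dots\cup B_s.$$

We call $d$ *admissible* if every inclusion between members of $\mathcal U$ induces isomorphisms on $\pi_k^{\mathbb Q}$ for all $k>d$.

**4.1.2. Proposition.** *Let $d$ be admissible. There are a $d$-connected space $\Phi$ and an exact sequence*
$$\cdots\to\pi^{\mathbb Q}_{k+1}(B)\xrightarrow{\ \partial\ }\pi_k^{\mathbb Q}(\Phi)\to\pi_k^{\mathbb Q}(M)\to\pi_k^{\mathbb Q}(B)\to\cdots$$
*with the following properties.*

i) *For every leaf $L$ and $k>d$, the map $\pi_k^{\mathbb Q}(\Phi)\to\pi_k^{\mathbb Q}(M)$ is identified with the map $\pi_k^{\mathbb Q}(L)\to\pi_k^{\mathbb Q}(M)$ induced by the inclusion.*

ii) *The image of $\partial$ has finite total dimension and is concentrated in odd degrees.*

*Proof.* Apply the functorial fibrewise rationalization [3, I.8] to the fibrations $U\to P_dU$. We get factorizations $U\to\overline U\to P_dU$. The first map is a rational homology equivalence, and the fibre of the second is the rationalization of $U\langle d\rangle$.

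Since $d$ is admissible, the inclusions in $\mathcal U$ induce weak equivalences between these fibres. By Puppe's theorem [19], each of them is weakly equivalent to the homotopy fibre $\Phi$ of
$$\overline M=\operatorname{hocolim}\overline U\longrightarrow B.$$
The map $M\to\overline M$ is a rational homology equivalence of simply connected spaces, hence an isomorphism on $\pi_*^{\mathbb Q}$. This gives the exact sequence.

Every leaf $L$ is the core of a member of $\mathcal U$. So $\Phi$ is the rationalization of $L\langle d\rangle$, and i) holds. Statement ii) follows from 2.3.1 a) and b). $\square$

**4.1.3. Lemma.** *An admissible $d$ exists.*

*Proof.* We argue by induction on $\dim M$. Let $x_i$ be a point in the core of $U_i$. The foliation $\mathcal F_{x_i}$ lives on a sphere $S$ of dimension smaller than $\dim M$. We claim that there is $d_i\ge2$ such that $\pi_k^{\mathbb Q}$ vanishes on all its leaves for $k\ge d_i$.

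If $\dim S\le1$, its leaves, if any, are points or circles. Otherwise the induction hypothesis allows us to apply 4.1.2 to $\mathcal F_{x_i}$. For large $k$ we have $\pi_k^{\mathbb Q}(S)=0$, so $\pi_k^{\mathbb Q}(\Phi)$ lies in the image of $\partial$. By ii) it vanishes for large $k$, and i) gives the claim.

Take $d=\max d_i$. By 2.1.2 b), the inclusion of any tube in $U_i$ induces isomorphisms on $\pi_k^{\mathbb Q}$ for $k>d$. The same then holds for $U\subset U'$ whenever $U\subset U'\subset U_i$. $\square$

### 4.2 The odd homotopy of the leaves

**4.2.1. Theorem.** *If $\mathcal F$ has more than one leaf, then for every leaf $L$ the map $\pi_k^{\mathbb Q}(L)\to\pi_k^{\mathbb Q}(M)$ fails to be surjective for some odd $k\ge3$.*

*Proof.* Suppose that it is surjective for all odd $k\ge3$. Choose an admissible $d$.

*First step: $\pi_*^{\mathbb Q}(B)$ has finite total dimension.* By 4.1.2, each $\pi_k^{\mathbb Q}(B)$ has finite dimension. For odd $k>d$, our assumption makes $\partial$ injective on $\pi_k^{\mathbb Q}(B)$. Its values have even degree, so this group is zero.

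Thus $B'=B\langle d\rangle$ has rational homotopy only in even degrees. Its minimal model has zero differential, and $H^*(B')$ is a polynomial algebra on the dual of $\bigoplus_{k>d}\pi_k^{\mathbb Q}(B)$.

Regard $B'\to B$ as a fibration, and let $B_i'$ be the part over $B_i$. It is the homotopy fibre of a map $P_dU_i\to P_dB\simeq P_dM$. By 2.1.3, it is connected with virtually polycyclic fundamental group, and its higher homotopy groups are finitely generated and vanish above $d$.

A finite cover of $B_i'$ therefore fibres, up to homotopy, over a finite aspherical complex. The fibre is the universal cover, whose minimal model has finitely many generators. The Serre spectral sequence and the transfer show that $\sum_{k\le t}\dim H^k(B_i')$ is bounded by a polynomial in $t$.

If $H^*(B')$ had infinitely many generators, the corresponding sum for $B'$ would exceed every polynomial. For each $i$ there would be a class $a_i\ne0$ in $H^*(B')$ vanishing on $B_i'$. Since the $B_i$ are subcomplexes covering $B$, the product $a_1\cdots a_s$ would be zero. This is impossible in a polynomial algebra.

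*Second step: the homotopy fibre has bounded homology.* Let $\widetilde L$ be the universal cover of $L$, and $F$ the homotopy fibre of $\widetilde L\to M$. It is connected, its homotopy groups are finitely generated, and $\pi_1(F)$ is abelian. By the first step and 4.1.2, $\pi_k^{\mathbb Q}(L)\to\pi_k^{\mathbb Q}(M)$ is bijective for large $k$. Hence $F\langle j\rangle$ is rationally acyclic for large $j$.

We show by descending induction that $H^*(F\langle j\rangle)$ has finite dimension for all $j\ge1$. For $j\ge2$ consider the fibration
$$F\langle j\rangle\to F\langle j-1\rangle\to K(\pi_jF,j),$$
and assume that the cohomology of the fibre has finite dimension. If $j$ is odd, the same is true of the base, hence of the total space.

If $j$ is even, the Serre spectral sequence shows that $H^*(F\langle j-1\rangle)$ is a finitely generated module over the polynomial ring $H^*(K(\pi_jF,j))$. By our assumption in degree $j+1$, the map $\pi_j^{\mathbb Q}(F)\to\pi_j^{\mathbb Q}(L)$ is injective. By the Hurewicz theorem,
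$$H^j(L\langle j-1\rangle)\to H^j(F\langle j-1\rangle)$$
is then surjective. So the finitely many generators of the polynomial ring act nilpotently, by 2.3.1 a), and the module has finite dimension.

As $\pi_1(F)$ is finitely generated and abelian, it follows that $H_k(F)=0$ for large $k$.

*Conclusion.* Let $h\ge0$ be the largest degree with $H_h(F)\ne0$, and let $n=\dim M$. The Serre spectral sequence of $F\to\widetilde L\to M$ gives
$$H_{n+h}(\widetilde L)\cong H_n(M)\otimes H_h(F)\ne0.$$
Hence $\dim L\ge n$. The compact leaf $L$ is then open, so $L=M$, contrary to the hypothesis. $\square$

## 5. Existence of closed geodesics

### 5.1 A family of positive width

Let $M$ be simply connected, with base point $o$. If $U$ is a tube and $p\in U$, a path from $o$ to $p$ defines a map $\iota:\Omega(U,p)\to\Omega M$. A free homotopy changes a based loop by a conjugation. We therefore need cohomology classes which vanish on all the conjugates of the loops in $U$.

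**5.1.1. Lemma.** *Assume that $\pi_k^{\mathbb Q}(U)\to\pi_k^{\mathbb Q}(M)$ is not surjective for some odd $k\ge3$. There is a non-nilpotent class $a\in H^*(\Omega M)$ such that, for any maps $g:Z\to\Omega M$ and $h:Z\to\Omega(U,p)$ from any space $Z$,*
$$(g\cdot\iota h\cdot g^{-1})^*a=0.$$
*Moreover, a product of non-nilpotent classes in $H^*(\Omega M)$ is never zero.*

*Proof.* Let $\mathfrak g=\pi_*(\Omega M)\otimes\mathbb Q$ and let $\mathfrak g_{\rm ev}$ be its even part. Let $\mathfrak h\subset\mathfrak g$ be the subalgebra which is the image of the rational homotopy of $\Omega(U,p)$ in positive degrees. We write $\mathsf U$ for enveloping algebras.

By 2.3.2, $H=H^*(\Omega M)$ is the graded dual of $\mathsf U\mathfrak g$. Restriction to $\mathsf U\mathfrak g_{\rm ev}$ is a surjection of Hopf algebras $H\to\overline H$. By the Poincaré–Birkhoff–Witt theorem, $\overline H$ is a polynomial algebra and the kernel is generated by elements of odd degree. So the kernel consists of the nilpotent elements, which proves the last assertion. The kernel of $H\otimes H\to\overline H\otimes\overline H$ consists of nilpotent elements for the same reason.

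The homology of the identity component of $\Omega(U,p)$ has image $\mathsf U\mathfrak h$ under $\iota$, again by 2.3.2. The other components are translates of this one. They have the same image because $\Omega M$ is connected.

Let $2r$ be the smallest even degree in which $\mathfrak h\ne\mathfrak g$, and choose $\alpha\in\mathfrak g_{2r}$ outside $\mathfrak h$. Then $\alpha\notin\mathsf U\mathfrak h$. So there is $u\in H^{2r}$ which vanishes on $\mathsf U\mathfrak h$ and takes the value $1$ on $\alpha$. We have $\iota^*u=0$, and the image $\bar u\in\overline H$ is not zero.

By the choice of $r$, the decomposable elements of degree $2r$ of $\mathsf U\mathfrak g_{\rm ev}$ lie in $\mathsf U\mathfrak h$. Hence $\bar u$ is primitive. Let $C:\Omega M\times\Omega M\to\Omega M$ be the map $(x,y)\mapsto xyx^{-1}$. A primitive class is additive on products and changes sign under inversion, so $C^*u-1\otimes u$ maps to zero in $\overline H\otimes\overline H$. Therefore
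$$(C^*u-1\otimes u)^\nu=0$$
for some $\nu$. Pull this back by $(g,\iota h)$ and use $\iota^*u=0$. We see that $a=u^\nu$ has the required property. $\square$

The covering argument which follows is modelled on the proof of the mapping theorem 2.3.1 a).

**5.1.2. Proposition.** *If $M$ is simply connected and $\mathcal F$ has more than one leaf, there is a family of loops of positive width.*

*Proof.* Since $X$ is compact, there is $\delta>0$, smaller than the injectivity radius, such that the $2\delta$-neighbourhood of every leaf lies in a tube. Cover $M$ by open balls $V_1,\dots,V_t$ of radius $\delta$, with centres $p_i$. Let $T_i$ be a tube containing the $2\delta$-neighbourhood of the leaf of $p_i$. Choose a path $\theta_i$ from $o$ to $p_i$, and let $\iota_i:\Omega(T_i,p_i)\to\Omega M$ be the corresponding map.

By 4.2.1, Lemma 5.1.1 applies to each $T_i$ and gives a class $a_i$. The product $a=a_1\cdots a_t$ is not zero. Choose a finite complex $Z$ and a map $f:Z\to\Omega M$ with $f^*a\ne0$. We claim that $w(f)>0$.

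Otherwise, by 3.3.2, $f$ is freely homotopic to a family $f'$ in which each loop stays within distance $\delta$ of the leaf through its base point. Let $\tau_z$ be the path followed by the base point during the homotopy. Then $f$ is homotopic in $\Omega M$ to $\tau f'\tau^{-1}$.

The open sets $Z_i=\{z:f'_z(0)\in V_i\}$ cover $Z$. For $z\in Z_i$, let $\kappa_z$ be the shortest segment from $p_i$ to $f'_z(0)$, and put
$$h_z=\kappa_zf'_z\kappa_z^{-1}\in\Omega(T_i,p_i),\qquad g_z=\tau_z\kappa_z^{-1}\theta_i^{-1}\in\Omega M.$$
On $Z_i$ the map $f$ is homotopic to $g\cdot\iota_ih\cdot g^{-1}$. So $f^*a_i$ vanishes on $Z_i$. Since the $Z_i$ cover $Z$, the product $f^*a$ is zero, a contradiction. $\square$

### 5.2 Existence of a closed geodesic

**5.2.1. Proof of Theorem A.** In case 1) the universal cover of $M$ is compact. The components of the inverse images of the leaves form a singular Riemannian foliation with compact leaves, and there is more than one of them. By 5.1.2 and 3.3.2 its leaf space has a closed geodesic. The corresponding horizontal geodesic projects to a horizontal geodesic of $M$ whose image in $X$ is periodic.

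In case 2) take the family consisting of the given loop. If its width were zero, then by 3.3.2 it could be deformed into a tube, hence into a leaf. So its width is positive, and 3.3.2 gives a closed geodesic. $\square$

**5.2.2. Proof of the corollary.** Embed $G$ in a group $K=SU(n)$ with a bi-invariant metric. Give $M'=K\times_GM$ the metric for which $K\times M\to M'$ is a Riemannian submersion. The orbits of $K$ form a singular Riemannian foliation of $M'$, with leaf space $M/G$.

Since $K$ is simply connected, $\pi_1(M')\cong\pi_1(EG\times_GM)$, and the orbits $K/G_x$ have finite fundamental groups. So one of the two cases of Theorem A applies to $M'$.

Lift the resulting geodesic horizontally to $K\times M$. The lift is orthogonal to the orbits of $K\times G$. It therefore has the form $(k_0,c(t))$, with $c$ a geodesic orthogonal to the orbits of $G$. After rescaling the parameter, $c(t+1)$ and $c(t)$ lie on the same orbit for all $t$. We conclude by 2.2.2. $\square$

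**5.2.3. Remark.** A compact Riemannian orbifold is the quotient of a component of its orthonormal frame bundle by a compact group, and the associated Borel construction is the classifying space of [10]. So the corollary contains part b) of [10, Theorem 5.1.1]. Conversely, a version of Theorem A without any hypothesis on the fundamental group would settle the case of developable orbifolds whose fundamental group is an infinite torsion group. Our method gives nothing new in that case.

**5.2.4. Remark.** Under the hypotheses of the corollary, let $V$ be a smooth $G$-invariant potential on $M$ and let $h>\max V$. Apply the corollary to the Jacobi metric, which is the given metric multiplied by $h-V$. We obtain a motion of energy $h$ and momentum zero which is periodic modulo $G$ and is not a relative equilibrium. No condition on the isotropy groups is needed.
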